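# Instanton anomalous dimensions of BMN operators at finite R-charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading large-$N$, weak-coupling instanton contributions to the anomalous dimensions of BMN operators in $\mathcal N=4$ Yang–Mills theory at every R-charge $J$ and every instanton number. The instanton defines an integrable boundary state of a $gl(2|2)$ spin chain, and we derive a determinant formula for its overlaps. This gives closed expressions for two and four impurities, and the dominant matrix elements for any larger even number. BMN scaling and the mode-number dependence of the plane-wave $D$-instanton follow at large $J$. The known Konishi coefficient is recovered at $J=0$.

## 1. Introduction

The BMN correspondence [1] identifies light-cone energies of plane-wave strings with the values of $\Delta-J$ for operators of large R-charge in $\mathcal N=4$ SU($N$) Yang–Mills theory. With $\lambda=g_{\rm YM}^2N$, the effective couplings and the string mass parameter are

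$$\lambda'=\frac{\lambda}{J^2},\qquad g_2=\frac{J^2}{N},\qquad m^2=\frac1{\lambda'}.\tag{1.1}$$

Green, Kovacs and Sinha tested the correspondence in the one-instanton sector [2, 3], as reviewed in [4]. For two and four scalar impurities they found matrix elements proportional to

$$\lambda'^2g_2^{7/2}\,e^{2\pi i\tau}\qquad\text{and}\qquad\frac{g_2^{7/2}\,e^{2\pi i\tau}}{n_1n_2n_1'n_2'},\tag{1.2}$$

where $\tau=\theta/2\pi+4\pi i/g_{\rm YM}^2$ and $n_j,n_j'$ are mode numbers.

The gauge theory side was left incomplete. The first expression was obtained by assuming BMN scaling. The second is one entry, at large $J$, of a matrix that was not diagonalised. For more impurities the mode-number dependence remained a string prediction [5]. Alday and Korchemsky later computed the correction for the Konishi multiplet, which is the two-impurity multiplet with $J=0$ [6]. They also found that the corresponding term vanishes for twist-two operators of higher spin, and asked for an explanation [7]. We know of no calculation at general finite $J$.

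This paper gives such a calculation. We take $N\to\infty$ at fixed $J$ and then keep the leading order in $\lambda$, using the standard semi-classical instanton calculus [8]. For two impurities with mode number $n$ the result is

$$\gamma^{\rm inst}_{J,n}=-\frac{\lambda^2}{16\pi^{9/2}N^{7/2}}\,\frac{(J+2)(J+3)^3(J+4)}{(J+1)(J+5)}\,\cos^2\!\frac{\pi n}{J+3}\;(\mathcal E+\bar{\mathcal E}),\tag{1.3}$$

where

$$\mathcal E=\sum_{k\ge1}k^{-3/2}\sum_{d|k}d^{-2}\,e^{2\pi ik\tau}.\tag{1.4}$$

Section 2 recalls the string prediction. Section 3 reduces the gauge theory problem to a spin-chain overlap, and section 4 evaluates it. The general result is (3.10) together with (4.7). Section 5 applies it to two, four and more impurities.

## 2. $D$-instanton couplings in plane-wave string theory

The leading $D$-instanton mass matrix comes from two disks, each carrying one string state [2]. Each disk is described by the boundary state of [9], whose non-zero-mode part is

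$$\exp\sum_{n\ge1}\Big(\frac1{\omega_n}\alpha_{-n}\cdot\tilde\alpha_{-n}-iS_{-n}M_n\tilde S_{-n}\Big)|0\rangle,\qquad\omega_n=\sqrt{m^2+n^2}.\tag{2.1}$$

The matrix $M_n$ has eigenvalues $(\omega_n\pm m)/n$, each four times. At large $m$ the four fermions with eigenvalue close to $2m/n$ dominate.

The prediction is therefore that excitations couple in singlet pairs of opposite momenta. Each unit-normalised pair of dominant fermions has an amplitude of modulus $4m/n$.

## 3. Instanton profiles in $\mathcal N=4$ Yang–Mills theory

Set $g=\sqrt\lambda/4\pi$ and divide all fields by $\sqrt2\,g$, so that the matrix propagator of $Z=\phi^{14}$ is $1/(Nx^2)$.

The instanton breaks eight Poincaré supercharges. Four of them, $Q_{\alpha a}$, act on $Z$, and the other four, $Q'$, annihilate it. Their conjugates in radial quantisation, $S$ and $S'$, are unbroken. We normalise $Q_{\alpha a}Z$ to have unit norm.

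The exact fermionic moduli enter through $\zeta(x)=\eta+x\bar\xi$. In our normalisation they are twice those of [6], since the coefficient of $\zeta_1^1\zeta_1^4$ in $Z$ has relative norm $\sqrt2$ here and $4\sqrt2$ there.

*The large-$N$ measure*

At the centre of an instanton of unit size, the scalar solution bilinear in fermionic moduli is [6, 8]

$$\hat\phi^{AB}=\frac1g\big(\Psi^A\bar\Psi^B-\Psi^B\bar\Psi^A\big)+\varphi^{AB}P,\qquad\Psi^A=\begin{pmatrix}\zeta^A_\alpha\\ \nu^A\end{pmatrix},\quad\bar\Psi^A=(\zeta^{\alpha A},\bar\nu^A).\tag{3.1}$$

Here $P$ projects on the instanton's two colours, and $\nu,\bar\nu$ are the non-exact moduli, suitably rescaled. The bilinear $\varphi\propto\bar\nu\nu$ is fixed by $\mathrm{Tr}\,\hat\phi=0$.

At $\zeta=0$, a Fierz rearrangement gives $\mathrm{Tr}\,\hat\phi^i\hat\phi^i=6\varphi^i\varphi^i/(1+x^2)^2$. The quadrilinear action is minus the scalar kinetic term $\frac{N}{8\pi^2}\int\mathrm{Tr}(\partial\hat\phi^i)^2$, so it equals $-N\varphi^i\varphi^i$. Linearising it and integrating out $\nu,\bar\nu$ gives $\int d^6\chi\,e^{-N\chi^2}(\chi^2)^{2N-4}$. The saddle points are

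$$\varphi^i=\chi^i=\sqrt2\,\Omega^i,\qquad\Omega\in S^5,\qquad\varphi^{14}=w\equiv\Omega^5+i\Omega^6.$$

For instanton number $k$, the saddle consists of $k$ copies of this configuration in commuting SU(2) subgroups [8]. A single trace is therefore multiplied by $k$. The measure is

$$\frac{g^8}{2\pi^{5/2}N^{7/2}}\;k^{-7/2}\sum_{d|k}d^{-2}\,e^{2\pi ik\tau}\;\frac{d^4x_0\,d\rho}{\rho^5}\,d\Omega\,d^8\eta\,d^8\bar\xi,\qquad\int d\Omega=1.\tag{3.2}$$

Its constant is the SU(2) value $g_{\rm YM}^8/(2^{34}\pi^{10})$ used in [6], times $2^{16}$ from our moduli, times the SU($N$) factor [8]

$$c_N=\frac{2\,\Gamma(N-\frac12)}{\sqrt\pi\,\Gamma(N-1)}\simeq2\sqrt{N/\pi}.$$

We call the expectation value of an operator at fixed moduli its *profile*. At large $N$ a two-point function is the integral of a product of two profiles, since contractions between the traces cost powers of $1/N$.

*Constraints from superconformal symmetry*

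Let $\langle\cdot\rangle_0$ be the profile at $x_0=\eta=\bar\xi=0$ and $\rho=w=1$. It is invariant under the unbroken supercharges and under SO(5)$\times$SO(5)$_R$.

Let $\mathcal O$ be the primary of a long multiplet, and consider the span of its descendants under $Q$ and $Q'$. A vector in this span that is orthogonal to the images of $S$ and $S'$ is annihilated by all $Q$ and $Q'$. It therefore lies in the top level, $Q^4Q'^4\mathcal O$. Every lower level is a sum of variations under unbroken supercharges, so it has zero profile.

The top level is a conformal primary with the same Lorentz and SU(4) labels as $\mathcal O$. By SO(5)$\times$SO(5)$_R$ invariance, its profile vanishes unless it is a scalar in a representation $[0,J,0]$. Hence **only multiplets with a scalar primary in $[0,J,0]$ are corrected at order $N^{-7/2}$**. The Lorentz part of this argument does not use large $N$, and it explains the vanishing found in [7].

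For the component of charge $J$, restoring the moduli gives

$$\hat{\mathcal O}=C\,K^{\Delta+4}\,w^J\,\zeta(x)^8,\qquad K=\frac{\rho}{\rho^2+(x-x_0)^2},\qquad C=\langle Q^4Q'^4\mathcal O(0)\rangle_0.\tag{3.3}$$

The integrals needed for a two-point function are

$$\int d^8\eta\,d^8\bar\xi\;\zeta(x)^8\zeta(0)^8=x^8,\qquad\int d\Omega\,|w|^{2J}=\frac{2}{(J+1)(J+2)},$$

$$\int\frac{d^4x_0\,d\rho}{\rho^5}\,[K(x)K(0)]^{\Delta+4}=\frac{\pi^2\log\Lambda^2x^2}{(\Delta+2)(\Delta+3)\,x^{2\Delta+8}}+\dots$$

Take two unit-normalised primaries with the same $J$ and classical dimension $\Delta_0$. Define $\Gamma$ as the instanton contribution to the coefficient of $-\log(\Lambda^2x^2)/x^{2\Delta}$ in their correlator. Then

$$\Gamma=-\frac{g^8\,CC'\,\mathcal E}{\sqrt\pi\,N^{7/2}(\Delta+2)(\Delta+3)(J+1)(J+2)}.\tag{3.4}$$

The matrix thus has rank one. For a self-conjugate multiplet that is not degenerate with any other, multi-traces included, the diagonal entry gives $\gamma^{\rm inst}=\Gamma+\bar\Gamma$. For degenerate levels our formulae are matrix elements.

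*The chiral sector*

We compute $C$ directly from the top descendant, which avoids the six-fermion solution. The strategy of choosing a convenient member of the multiplet is taken from [6].

The primary is an SO(4)$\times$SO(4) singlet, so its impurity number is even. Write $\Delta_0-J=2r$. On a singlet highest-weight state of $su(2|2)$ with central charge $c$, the algebra gives

$$S^4Q^4=c^2(c^2-1).\tag{3.5}$$

For the primed supercharges, $c=h\equiv(\Delta-J)/2$. Thus $Q'^4\mathcal O=h\sqrt{h^2-1}\,W$, with $W$ of unit norm. The state $W$ is a singlet, and $S$ annihilates it because $\{S,Q'\}$ is an R-symmetry raising operator. At $g=0$ its central charge for the unprimed supercharges is

$$L=J+r+2.$$

Now count powers of $g$ in $\langle Q^4W\rangle_0$. The classical self-dual field strength is $O(g^{-1})$. The classical gaugino is $O(g^{-1/2})$, since $\bar\nu\nu=O(g)$. All other classical fields, and all fluctuations, are at most $O(1)$. A field with $\Delta_0-J=e$ is therefore at most $O(g^{-e/2})$, and this bound is attained only by

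$$Z,\qquad\psi_{\alpha a}=Q_{\alpha a}Z,\qquad F_{\alpha\beta}\propto\epsilon^{ab}Q_{\alpha a}Q_{\beta b}Z.\tag{3.6}$$

We call traces of these eight fields the *chiral sector*. These fields have no contractions with each other at leading order.

The operator $Q^4W$ has $\Delta_0-J=2r+4$, so its profile is $O(g^{-r-2})$. The coefficient of this power is the classical value of its chiral part at $g=0$. Operator mixing carries positive powers of $g$ and cannot change it.

To see which multiplets contribute, use the hypercharge $B$. It equals $0$, $\pm\frac12$ and $\pm1$ on scalars, gauginos and field strengths, and is conserved at one loop [10]. Every field obeys $\Delta_0-J\ge2B$, with equality exactly for (3.6). Thus $W$ is chiral when $B(W)=r$. The free $Q'$ raises $B$ by $\frac12$.

- For $r\ge2$, the norm of $Q'^4\mathcal O$ is non-zero at $g=0$, so $B(W)=B(\mathcal O)+2\le r$. Applying this also to the conjugate multiplet gives $|B(\mathcal O)|\le r-2$. Hence $W$ is always chiral for $r=2$, where the primaries are built from scalars. For $r>2$ it is chiral when $B(\mathcal O)=r-2$.
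- For $r=1$, $Q'^4\mathcal O$ is of order $g$. It contains once the commutator term of $Q'$, which lowers $B$ by $\frac12$. Hence $B(W)=1$, and $W$ is again always chiral.

*The profile as a boundary state*

Regard $\zeta_\alpha^a$ as a $2\times2$ matrix and write $\bar\zeta=\epsilon\zeta^T\epsilon^{-1}$. The fields (3.6) are the Taylor coefficients of $e^{\zeta Q}Z$. After absorbing $g^{-1/2}$ into each fermionic modulus, (3.1) at $w=1$ becomes

$$\hat Z(\zeta)=\begin{pmatrix}1&0\\0&\nu\end{pmatrix}\Phi(\zeta)\begin{pmatrix}1&0\\0&\tilde\nu\end{pmatrix},\qquad\Phi(\zeta)=\begin{pmatrix}1+\zeta\bar\zeta&\zeta\\ \bar\zeta&1\end{pmatrix}.\tag{3.7}$$

Here $\tilde\nu_a=\epsilon_{ab}\bar\nu^b$, and $\tilde\nu\nu=1$ at the saddle. Moving one $\nu$ around the trace gives

$$\mathrm{Tr}\prod_{x=1}^L\hat Z(\zeta_x)=\mathrm{str}\prod_{x=1}^L\Phi(\zeta_x).$$

This is a matrix product state of a $gl(2|2)$ chain of length $L$. Similar reductions occur for defects [11] and determinant operators [12].

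Let $\mathsf S(x)$ be the $2\times2$ matrix of generators $S$ at site $x$, and put

$$\mathbb S(x)=\begin{pmatrix}0&\mathsf S(x)\\ \bar{\mathsf S}(x)&0\end{pmatrix}.$$

Then $\Phi(\zeta)=\langle Z|e^{\mathbb S}e^{\zeta Q}|Z\rangle$, up to the sign of $\zeta$. To check this, note that free fermions would give the second-order term $\frac12\mathrm{diag}(\zeta\bar\zeta,\bar\zeta\zeta)$. In (3.6) the Lorentz triplet has twice the free squared norm, while the R-symmetry triplet and all higher levels are null. This gives (3.7).

The commutator $[\mathbb S(x),\mathbb S(y)]=S(x)\cdot S(y)$ is central, where the dot contracts indices with $\epsilon^{\alpha\beta}\epsilon^{ab}$. Therefore

$$\prod_xe^{\mathbb S(x)}=e^{\mathcal K}\,e^{\sum_x\mathbb S(x)},\qquad\mathcal K=\frac12\sum_{x<y}S(x)\cdot S(y).\tag{3.8}$$

The supertrace of the last exponential is $\frac1{12}\mathrm{tr}(\mathsf S\bar{\mathsf S})^2=\pm S^4$, in terms of the total generators.

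A unit cyclic spin-chain vector corresponds to $L^{-1/2}$ times a trace. Using (3.5) with $c=L$, and writing $|0\rangle=|Z\cdots Z\rangle$, we obtain

$$C=\pm\frac{h\sqrt{h^2-1}\;L^{3/2}(L^2-1)}{g^{r+2}}\,\mathcal A,\qquad\mathcal A=\langle0|e^{\mathcal K}|W\rangle.\tag{3.9}$$

Substitution in (3.4) gives

$$\boxed{\;\Gamma=-\frac{g^{4-2r}}{\sqrt\pi\,N^{7/2}}\;\frac{h^2(h^2-1)\,L^3(L^2-1)^2}{(L^2-r^2)\big(L^2-(r+1)^2\big)}\;\mathcal A\,\mathcal A'\,\mathcal E\;}\tag{3.10}$$

For $r\ge2$ we set $h=r$. For $r=1$, the factor $h^2(h^2-1)$ is the one-loop anomalous dimension.

We also need the phase of $\mathcal A$. In the basis $\phi^{AB}$, the free supersymmetry transformations and (3.7) have real coefficients. For $r=2$, $\mathcal A$ is therefore real if the primary is a real combination of traces of $Z$'s and contracted pairs $\phi^i\cdots\phi^i$. For $r=1$, the single commutator term supplies a phase independent of $J$ and $n$. This phase is real because the Konishi profile, eq. (2.17) of [6], is real.

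## 4. Overlaps with spin-chain eigenstates

The vectors $|W\rangle$ are eigenvectors of the one-loop dilatation operator [10], which is diagonalised by the nested Bethe ansatz [13]. With $I=(\alpha,a)$ and $e^{ip}=(u+\frac i2)/(u-\frac i2)$, the $M$-magnon vectors are

$$|p,A\rangle=\sum_{\sigma\in S_M}\;\sum_{x_1\le\dots\le x_M}\frac{e^{i\sum_jp_{\sigma_j}x_j}}{\prod_xn_x!}\,A_\sigma^{I_1\dots I_M}\,Q_{I_1}(x_1)\cdots Q_{I_M}(x_M)|0\rangle,\tag{4.1}$$

where $n_x$ is the occupation of site $x$ and $A_{\rm id}=A$. Exchanging neighbouring rapidities $u,v$ acts on the Lorentz and R-symmetry indices of $A_\sigma$ by

$$-\mathsf R(u-v)\otimes\mathsf R(v-u),\qquad\mathsf R(u)=\frac{i+u\mathsf P}{i+u},\tag{4.2}$$

where $\mathsf P$ is the permutation. This is free-fermion scattering in the flavour-symmetric channels. In the other two channels it is the usual $su(2)$ or $sl(2)$ scattering.

The flavour vector $A$ is a product of eigenvectors of $\mathrm{tr}_0\prod_j(u-u_j-\frac i2+i\mathsf P_{0j})$ on the R-symmetry indices and of its transpose on the Lorentz indices. Call the eigenvalues $t(u)$ and $t'(u)$, and put $q(u)=\prod_j(u-u_j)$. Both eigenvalues obey the quantum determinant relation

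$$t(u_j+\tfrac i2)\,t(u_j-\tfrac i2)=q(u_j+i)\,q(u_j-i).\tag{4.3}$$

The Bethe equations, and the eigenvalue of the $gl(2|2)$ transfer matrix $\mathrm{str}\,\mathcal L_1\cdots\mathcal L_L$, are

$$e^{i\Theta_j}\equiv e^{ip_jL}\,\frac{t(u_j-\frac i2)}{t'(u_j-\frac i2)}=1,\qquad T(u)=\frac{(u+\frac i2)^L\,t(u-\frac i2)-(u-\frac i2)^L\,t'(u-\frac i2)}{q(u)}.\tag{4.4}$$

Solutions are annihilated by $S$. For unit $A$ their squared norm is $\det G$, where $G_{jk}=\partial\Theta_j/\partial p_k$. This is Gaudin's formula for $gl(m|n)$ [14], with the auxiliary roots eliminated.

We need singlets with $M=2r$. We call such a state *regular* if:

- its rapidities are finite and distinct, with $u_j\ne\pm\frac i2$ and $u_j-u_k\neq\pm i$;
- $t$ and $t'$ are simple eigenvalues on the singlet space;
- $q$, $t$ and $t'$ have real coefficients.

Complex rapidities are allowed.

*Pairing of momenta*

We first show that the boundary state is integrable in the sense of [15]. Let $s$ represent $S$ in the auxiliary space, where any product of two $s$'s vanishes. Put $\Sigma_x=\frac12s\cdot S(x)$ and $\Sigma=\sum_x\Sigma_x$. Let $\mathcal K_x$ be $\mathcal K$ with the auxiliary space inserted as an extra site after site $x$. Then $\mathcal K_0=\mathcal K+\Sigma$ and $\mathcal K_L=\mathcal K-\Sigma$.

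The operator $\mathcal K_{x-1}-\Sigma_x=\mathcal K_x+\Sigma_x$ contains $s$ and $S(x)$ only through their sum, so it commutes with the Lax operator $\mathcal L_x$. Defining $\mathcal L_x^\pm=e^{\pm\Sigma_x}\mathcal L_xe^{\pm\Sigma_x}$ and iterating gives

$$e^{\mathcal K+\Sigma}\mathcal L_1\cdots\mathcal L_L=\mathcal L^+_1\cdots\mathcal L^+_L\,e^{\mathcal K-\Sigma},\qquad e^{\mathcal K-\Sigma}\mathcal L_L\cdots\mathcal L_1=\mathcal L^-_L\cdots\mathcal L^-_1\,e^{\mathcal K+\Sigma}.\tag{4.5}$$

Take supertraces and act on a vector annihilated by $S$. On the right-hand sides $\Sigma$ drops out immediately. On the left, write $\Sigma=\frac12s\cdot(s+S)$ and commute $s+S$ through the monodromy. What remains contains $s\cdot s=0$ under the supertrace.

Next apply $\langle0|$. Order the auxiliary blocks as $(a,\alpha)$, so that $\Sigma_x$ has the single block $\frac12\bar{\mathsf S}$ in the upper right corner. Since $\langle Z|Q=\langle Z|\bar{\mathsf S}\mathsf S=0$,

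$$\langle Z|\mathcal L^\pm=\langle Z|\begin{pmatrix}u+\frac i2&\pm\beta\,\bar{\mathsf S}\\[2pt] i\mathsf S&u-\frac i2\pm\frac i2\mathsf S\bar{\mathsf S}\end{pmatrix},\qquad\beta=u+\text{const}.\tag{4.6}$$

The form of the upper right block is fixed by $su(2)\times su(2)$ covariance.

Supertransposition followed by conjugation with $\epsilon$ reverses the sign of the traceless matrix $\mathsf S\bar{\mathsf S}$. It also reverses the sign of the product of the two off-diagonal coefficients. It therefore maps the upper-sign matrix to the lower-sign one, up to a diagonal similarity transformation. Since it also reverses the order of a product, the two supertraces from (4.5) agree.

Consequently $\mathcal A\ne0$ requires $T(u)$ to equal its value in the mirror state, in which $q,t,t'$ have reflected arguments. By (4.4), this means

$$(u+\tfrac i2)^LN_t=(u-\tfrac i2)^LN_{t'},\qquad N_t=t(u-\tfrac i2)\,q(-u)-t(-u+\tfrac i2)\,q(u).$$

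The polynomials $N_t$ and $N_{t'}$ have degree below $4r$, so both vanish when $L\ge4r$. Equation (4.3) gives $t(u_j-\frac i2)\ne0$, and hence $q(-u_j)=0$. Thus **the rapidities come in opposite pairs, and $t,t'$ are even**. For shorter chains the same conclusion holds whenever the eigenvalue $T$ is non-degenerate among highest-weight states.

*The determinant formula*

Order the momenta as $(p_1,p_{\bar1},\dots,p_r,p_{\bar r})$, with $p_{\bar j}=-p_j$. Let $|D\rangle$ be the product of unit $su(2)$ singlets on the pairs $(j,\bar j)$, and let $\Pi_t$ be the spectral projector for $t$. Mirror symmetry and (4.3) give $\det G=\det G^+\det G^-$, where

$$G^\pm_{jk}=\frac{\partial\Theta_j}{\partial p_k}\pm\frac{\partial\Theta_j}{\partial p_{\bar k}},\qquad j,k=1,\dots,r.$$

For any $L$, and any regular paired state with even $t,t'$, we will show that

$$\boxed{\;|\mathcal A|^2=\prod_{j=1}^r4u_j^2\;\;\langle D|\Pi_t|D\rangle\,\langle D|\Pi_{t'}|D\rangle\;\frac{\det G^+}{\det G^-}\;}\tag{4.7}$$

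Ratios of this type are known from the Néel state [16]. The derivation uses coordinate sums as in [17], and makes exact the density-of-states argument of [18].

*Step 1: dependence on $L$.* Put

$$\mathcal M=\langle0|\prod_xe^{\mathbb S(x)}|p,A\rangle.$$

On shell this is $\langle0|e^{\mathcal K}|p,A\rangle$ times the unit matrix. Since $\Phi(0)=1$, the sums over positions are geometric. For generic paired momenta, $\mathcal M$ is therefore a polynomial in $L$ and $e^{\pm ip_jL}$. Each power of $L$ comes from translating a block of magnons with zero total momentum. The top power is $L^r$, and it arises from $r$ widely separated pairs.

For one pair, the sum over the separation uses $\sum_{y\ge1}e^{\mp ipy}=-\frac12\mp iu$. In a channel where (4.2) has eigenvalue $\sigma$, it gives

$$\big(b-\tfrac12-iu\big)+\sigma\big(b-\tfrac12+iu\big).$$

Here $b=1$ in the channel containing $F$, which allows double occupancy, and $b=0$ otherwise. In the $F$ channel $\sigma=(u+\frac i2)/(u-\frac i2)$. In the other antisymmetric channel $\sigma$ is the inverse of this. In both cases the sum vanishes.

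In the symmetric channels $\sigma=-1$, and the sum is $-2iu$. It multiplies the symmetrised product of the two $\psi$ matrices, which is the unit singlet $\frac12\epsilon_{\alpha\beta}\epsilon_{ab}$.

Exchanging the pairs $(u,-u)$ and $(v,-v)$ acts in each $su(2)$ by

$$\mathsf R_{23}(u+v)\,\mathsf R_{12}(u-v)\,\mathsf R_{34}(v-u)\,\mathsf R_{23}(-u-v),$$

or by the same product with all arguments negated. This is the identity on four-spin singlets, where $\mathsf P_{12}=\mathsf P_{34}$. All $r!$ orderings of the pairs therefore contribute equally, and

$$\mathcal M=\pm L^r\prod_j(2iu_j)\,\langle D\otimes D|A\rangle+O(L^{r-1}).\tag{4.8}$$

*Step 2: Poisson summation.* Use (4.4) to eliminate $e^{ip_jL}$. This turns $\mathcal M$ into a polynomial $\mathcal M(p,L)$ in $L$, with coefficients analytic in the paired momenta.

Choose a smooth function $f$ supported near a generic real paired point, and follow one analytic branch of $A$ with even $t,t'$. Label the sites by $|x|\le L/2$. For large $L$ the map $p\mapsto\Theta$ is invertible, and Poisson summation gives

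$$\sum_{\Theta\in2\pi\mathbb Z^{2r}}\frac{f(p)}{\det G}\,|p,A\rangle=\sum_{\ell\in\mathbb Z^{2r}}\int\frac{d^{2r}p}{(2\pi)^{2r}}\,f(p)\,e^{i\ell\cdot\Theta}\,|p,A\rangle.$$

For $\ell\ne0$ the phase has gradient of order $L|\ell|$, so these terms sum to $O(L^{-\infty})$. The term $\ell=0$ is a rapidly decreasing wave packet that does not depend on $L$.

Apply $\langle0|\prod_xe^{\mathbb S(x)}$, whose components are bounded and independent of $L$. Only paired solutions survive on the left. They solve $r$ equations with Jacobian $\det G^-$, so a second Poisson summation gives

$$\int\frac{d^rp}{(2\pi)^r}\,f\;\frac{\mathcal M(p,L)}{\det G^+(p,L)}=\text{const}+O(L^{-\infty}).$$

The ratio in the integrand is rational in $L$. Since $f$ is arbitrary, every non-constant term of its $1/L$ expansion vanishes. The ratio therefore equals its limit at large $L$, and (4.8) gives exactly

$$\mathcal M(p,L)=\pm\det G^+\prod_j(2iu_j)\,\langle D\otimes D|A\rangle.\tag{4.9}$$

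*Step 3: continuation.* Off shell, $\mathcal M=\sum_X e^{iLP_X}\mathcal G_X(p)$, where $P_X$ is the total momentum of a subset $X$ of the magnons. The geometric sums could give the coefficients simple poles wherever $e^{iP_Y}=1$ for some subset $Y$. We must exclude these poles for $|Y|\ge3$.

Such a pole corresponds to a term linear in $L$, produced by translating the block $Y$. Its residue contains as a factor the coefficient of $L$ for that block alone. For the block alone, $\mathcal M$ vanishes on all unpaired solutions at large $L$. These solutions become dense in the real hypersurface $e^{iP_Y}=1$, so the coefficient is zero.

Both sides of (4.9) are thus analytic at every regular paired point, and the identity extends there by continuation. Multiplying by the corresponding formula for the dual vector and dividing by $\det G$ proves (4.7).

## 5. Anomalous dimensions at finite $J$

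*Two impurities*

The singlet channel is free. We have $L=J+3$, $p=2\pi n/L$ with $1\le n<L/2$, and $G^+=G^-$. Hence

$$|\mathcal A|=\cot\frac{\pi n}{L}.$$

This also follows directly from (3.9), since $\frac2L\sum_{y=1}^{L-1}(L-y)\sin py=\cot\frac p2$.

The one-loop anomalous dimension is $16g^2\sin^2(\pi n/L)$ [19]. Inserting both expressions in (3.10) gives (1.3).

At $J=0$ and $n=1$, the one-instanton coefficient is $-\frac{27}{40}\lambda^2\pi^{-9/2}N^{-7/2}$. The SU(2) Konishi result of [6] is $-\frac95(g_{\rm YM}^2/4\pi^2)^2$, and it extends to SU($N$) on multiplication by $3c_N/(N^2-1)$. The two agree at large $N$. This is an independent check of the magnitude, since [6] uses the six-fermion solution.

At large $J$ and fixed $n$,

$$\gamma^{\rm inst}_{J,n}\to-\frac{\lambda'^2g_2^{7/2}}{16\pi^{9/2}}\,(\mathcal E+\bar{\mathcal E}).\tag{5.1}$$

This derives the scaling assumed in [3, 4] and fixes its coefficient. Independence of the mode number holds only for $n\ll J$.

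*Four impurities*

Now $L=J+4$, and each $su(2)$ has two singlets. Expanding the four-site flavour transfer matrix on this space gives $2q+\frac14q''+\frac58$ plus a constant traceless matrix. The eigenvalues of the latter are $\pm\kappa$, where

$$\kappa^2=(e_2-1)^2+12e_4-3e_1e_3+\tfrac34e_1^2,\tag{5.2}$$

and $e_j$ are the elementary symmetric polynomials in the four rapidities.

For rapidities $(u_1,-u_1,u_2,-u_2)$, the traceless matrix has expectation value $\frac12-u_1^2-u_2^2$ in $|D\rangle$. Hence

$$\kappa^2=(1+u_1^2+u_2^2)^2+12u_1^2u_2^2,\qquad\langle D|\Pi_\pm|D\rangle=\frac12\pm\frac{1-2u_1^2-2u_2^2}{4\kappa}.\tag{5.3}$$

If $t=t'$, the magnons are free and the two choices of $t$ are degenerate. In this case $|\mathcal A|=4|u_1u_2|\,\langle D|\Pi_\pm|D\rangle$.

If $t\ne t'$, we use $t_\pm(u_j-\frac i2)=\pm\kappa-iV_j$, where $V_j=q'(u_j)+\frac1{12}q'''(u_j)$. The Bethe phases are then

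$$\Theta_j=Lp_j+2\arctan(\kappa/V_j),\tag{5.4}$$

with either sign of $\kappa$.

To fix the sign of the anomalous dimension, describe the primary in the $so(6)$ chain [20]. A reflection exchanges its two sets of auxiliary roots, so these coincide for a non-degenerate level. The primary is then even under the reflection and contains no $\epsilon$-tensor, so $\mathcal A$ is real. Equations (3.10) and (4.7) give, for every regular non-degenerate paired level,

$$\gamma^{\rm inst}=-\frac{576\,(\mathcal E+\bar{\mathcal E})}{\sqrt\pi\,N^{7/2}}\;\frac{L^3(L^2-1)^2}{(L^2-4)(L^2-9)}\;\frac{u_1^2u_2^2\,(u_1^2+\frac14)(u_2^2+\frac14)}{(1+u_1^2+u_2^2)^2+12u_1^2u_2^2}\;\frac{\det G^+}{\det G^-}.\tag{5.5}$$

The case $J=0$ tests the determinant formula without the Bethe ansatz. There $Q^4W$ consists of four $F$'s, whose unit-normalised profiles are Pauli matrices. Put $v_1=\delta_{12}\delta_{34}+\delta_{14}\delta_{23}$ and $v_2=\delta_{13}\delta_{24}$. The profile is $2(v_1-v_2)$, and the dilatation operator acts as

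$$v_1\mapsto g^2(6v_1+4v_2),\qquad v_2\mapsto g^2(20v_2-2v_1).$$

Its eigenvalues are $(13\pm\sqrt{41})g^2$. Projecting the profile on the eigenvectors gives

$$|\mathcal A|^2=\frac1{40}\Big(7\mp\frac{27}{\sqrt{41}}\Big)\approx0.0696,\;\;0.2804.$$

The corresponding solutions of (5.4) are

$$u_1^2+u_2^2=\frac{3\pm2\sqrt{41}}{30},\qquad u_1^2u_2^2=\frac{17\mp2\sqrt{41}}{240},\qquad\kappa=\frac{3\pm7\sqrt{41}}{30}.$$

The rapidity, flavour and determinant factors in (4.7) are $0.2796\times0.2499\times0.9958$ and $1.9871\times0.1620\times0.8709$, in agreement with both values. The second solution has complex rapidities.

*Any number of impurities and the BMN limit*

Let $J\to\infty$ with distinct fixed mode numbers $n_j$, so that $u_j\simeq J/(2\pi n_j)$. The phases $e^{i(\Theta_j-Lp_j)}$ are eigenvalues of products of the unitary matrices (4.2), whose momentum derivatives stay bounded. Thus $G=L+O(1)$, and the determinant ratio tends to one.

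Each pair then contributes $2u_j/g\to4m/n_j$ to the profile. This is the string amplitude of section 2, including its numerical factor. For $r\ge2$,

$$|\Gamma|\to\frac{r^2(r^2-1)}{256\,\pi^{9/2}}\;\lambda'^2g_2^{7/2}\,|\mathcal E|\;\prod_{j=1}^r\frac{16m^2}{n_jn_j'}\;\big|\langle D\otimes D|A\rangle\langle D\otimes D|A'\rangle\big|.\tag{5.6}$$

For $r=2$ this has the form (1.2). Our constant differs from the one printed in [4], where overall factors are dropped at an intermediate stage.

For $r>2$, (5.6) derives in the gauge theory the mode-number dependence predicted by (2.1) for the entries with the largest inverse powers of $\lambda'$. These entries change the hypercharge, so they are off-diagonal.

The four-impurity eigenvalue (5.5) tends to

$$\gamma^{\rm inst}\to-\frac{36}{\pi^{9/2}}\;\frac{g_2^{7/2}\,(\mathcal E+\bar{\mathcal E})}{n_1^4+14n_1^2n_2^2+n_2^4}.\tag{5.7}$$

Its mode-number dependence differs from the $1/(n_1n_2)^2$ of a matrix element with fixed flavour tensor. The reason is that the perturbative splitting selects the eigenvectors, and these depend on $n_1/n_2$ through (5.3).

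## 6. Other issues

In [4], instanton effects were regarded as remote from integrability because they act non-locally along the chain. At leading order in $1/N$, that non-locality is the bilocal operator $\mathcal K$, and the state it generates is integrable. The pairing of mode numbers is the usual selection rule of an integrable boundary state, and it holds already at finite $J$.

Our results are of leading order in $\lambda$ and $1/N$, so their BMN limits are the leading terms in $\lambda'$ and $g_2$. Singular Bethe solutions are covered by (3.10) but not by (4.7).

We have not computed the shifts for six or more purely scalar impurities. For these $\mathcal A=0$, and operator mixing can contribute at the first non-vanishing order. A boundary bootstrap of the kind developed for the Coulomb branch [21] may give access to them, and to finite $\lambda$.
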